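\documentclass{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[subsection]
\newtheorem{theoremalpha}{Theorem}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\oo}{\mathcal{O}}
\newcommand{\mt}{\mathcal}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Vc}{\mathcal Vec_{r,d,g}}
\newcommand{\Vr}{\mathcal V_{r,d,g}}
\newcommand{\Jc}{\mathcal Jac_{d,g}}
\newcommand{\CVc}{\overline{\mathcal Vec}_{r,d,g}}
\newcommand{\CVr}{\overline{\mathcal V}_{r,d,g}}
\newcommand{\Mg}{\mathcal M_g}
\newcommand{\CMg}{\overline{\mathcal M}_g}
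\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{A short computation of the Picard group of the universal moduli stack of vector bundles on stable curves.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fringuelli's description of the Picard groups of the universal moduli stack of properly balanced vector bundles, of its stable and semistable loci, and of their rigidifications. The only Picard group that we take as known is that of the moduli stack of stable pointed curves. We need no test families along the boundary and no seesaw principle, and we recover the Picard group of the universal Jacobian on the way.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Let $\Vc$ be the stack of pairs $(C,\mt E)$, where $C$ is a smooth curve of genus $g$ and $\mt E$ is a vector bundle of rank $r$ and degree $d$. Following Gieseker, Caporaso, Nagaraj-Seshadri and Schmitt, one extends it over $\CMg$ by allowing vector bundles on semistable curves. In \cite{Fr}, Fringuelli introduced a smooth stack $\CVc$ of this kind, the stack of \emph{properly balanced} vector bundles. The stability conditions of Pandharipande \cite{P96} and Schmitt \cite{Sc} define open substacks
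$$
\Vc^s\subset\CVc^{Ps}\subset\CVc^{Hs}\subset\CVc^{Hss}\subset\CVc^{Pss}\subset\CVc,
$$
where $\Vc^{(s)s}\subset\Vc$ is the (semi)stable locus. Replacing $\mt Vec$ by $\mt V$ denotes the rigidification by the scalar automorphisms.

These stacks carry two kinds of natural line bundles. The \emph{tautological} ones are the determinants of cohomology
$$
\Lambda(m,n,l):=d_\pi\big(\omega_\pi^m\otimes(\det\mt E)^n\otimes\mt E^{\otimes l}\big),
$$
where $\pi$ is the universal curve and $\mt E$ is the universal bundle. The \emph{boundary} ones are attached to the irreducible components of $\CVc\setminus\Vc$, some of which are called \emph{extremal} (see \S\ref{boundiv}). Our purpose is to give a simpler proof of the two main theorems of \cite{Fr}.

\begin{theoremalpha}\label{pic}
Let $g\geq3$ and $r\geq2$. The line bundles $\Lambda(1,0,0)$, $\Lambda(1,1,0)$, $\Lambda(0,1,0)$, $\Lambda(0,0,1)$ form a $\mathbb Z$-basis of the Picard group
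\begin{enumerate}[(i)]
\item of each of $\Vc$, $\Vc^{ss}$, $\Vc^s$;
\item of each of $\CVc$, $\CVc^{Pss}$, $\CVc^{Hss}$, after adding all the boundary line bundles;
\item of each of $\CVc^{Ps}$, $\CVc^{Hs}$, after adding the non-extremal boundary line bundles.
\end{enumerate}
\end{theoremalpha}

With $n_{r,d}$ and $v_{r,d,g}$ as in the Notations below, choose integers $\alpha,\beta$ satisfying
$$\alpha(d+1-g)+\beta(d+g-1)=-\frac{v_{1,d,g}}{n_{r,d}\,v_{r,d,g}}\big(d+r(1-g)\big),$$
and put
$$
\Xi:=\Lambda(0,1,0)^{\frac{d+g-1}{v_{1,d,g}}}\otimes\Lambda(1,1,0)^{-\frac{d-g+1}{v_{1,d,g}}},\qquad
\Theta:=\Lambda(0,0,1)^{\frac{r\,v_{1,d,g}}{n_{r,d}\,v_{r,d,g}}}\otimes\Lambda(0,1,0)^{\alpha}\otimes\Lambda(1,1,0)^{\beta}.
$$

\begin{theoremalpha}\label{picred}
Let $g\geq3$ and $r\geq2$. The line bundles $\Lambda(1,0,0)$, $\Xi$, $\Theta$ form a $\mathbb Z$-basis of the Picard group
\begin{enumerate}[(i)]
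\item of each of $\Vr$, $\Vr^{ss}$, $\Vr^s$;
\item of each of $\CVr$, $\CVr^{Pss}$, $\CVr^{Hss}$, after adding all the boundary line bundles;
\item of each of $\CVr^{Ps}$, $\CVr^{Hs}$, after adding the non-extremal boundary line bundles.
\end{enumerate}
\end{theoremalpha}

The proof in \cite{Fr} has three substantial steps. Over smooth curves, it combines the Picard group of the universal Jacobian $\Jc$ (Melo-Viviani \cite{MV}, after Kouvidakis \cite{Kou}) with that of the stack of bundles with fixed determinant (Hoffmann \cite{H}), by means of a seesaw principle for stacks with a proper good moduli space. The boundary classes are then shown to be independent by intersecting them with several series of test curves. Finally, Schmitt's condition is checked on the extremal divisors by an exact minimization of Hilbert weights, followed by a degeneration argument. Fringuelli-Viviani \cite{FV1,FV2} later extended parts (i) to arbitrary reductive groups and characteristics. They reduce to a maximal torus, and use Chow groups of flag bundles and the results of Biswas-Hoffmann on a fixed curve. We know of no other proof of parts (ii) and (iii).

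We replace the three steps as follows.
\begin{enumerate}[(1)]
\item Adding sections to a sufficiently positive bundle does not change the Picard group of the moduli stack. With one section in rank one, this embeds $\Pic(\Jc)$ in a lattice of rank three, and the tautological classes map to a basis. With $r-1$ sections in rank $r$, it shows that $\Pic(\Vc)/\Pic(\Jc)$ is cyclic, and one Hecke line identifies a generator.
\item The same constructions show that the invertible functions on $\Vc$ are constant. A relation among the boundary classes is the divisor of such a function, so there is none.
\item Semistability only requires an upper bound on the Hilbert weight. Averaging over monomials gives exactly the bound needed, on all the extremal divisors at once.
\end{enumerate}
Besides general facts on stacks, on bundles over curves and on the openness of stability, we rely only on the theorem of Harer and Arbarello-Cornalba on $\Pic(\overline{\mt M}_{g,e})$, which underlies the earlier proofs too. From \cite{Fr} we take the definitions and no result.

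Most of the tools have a history. The presentation of a bundle as an extension of its determinant by a trivial bundle goes back to Serre and Atiyah \cite{At}, and was applied to Picard groups over a fixed curve by Drezet-Narasimhan \cite{DN}. Hecke lines are due to Narasimhan-Ramanan. Powers of the curve and Harer's theorem appear in \cite{Kou}. The closest precedent for (1) is the work of Fringuelli-Pirisi \cite{FP}, who pass from $\Vc$ to $\Jc$, to the universal symmetric product and to $\mt M_{g,e}$ in order to compute Brauer groups. The principle behind (2) is classical. In (3), the filtration by order of vanishing comes from Gieseker \cite{Gie}, and it is used in this setting in \cite{Sc} and \cite{Fr}; the averaging is what shortens the computation. Theorem \ref{picred} is deduced from Theorem \ref{pic} by the weight argument of \cite{MV} and \cite{Fr}.

Section \ref{stacks} presents the stacks and the stability conditions. Section \ref{prelim} recalls what we need about line bundles, treats the universal Jacobian and describes the boundary. The theorems are proved in Section \ref{main}.

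\subsection*{Notations.}
All stacks are locally of finite type over an algebraically closed field $k$ of characteristic $0$. We fix integers $g\geq3$, $r\geq2$ and $d$, and we set
$$
n_{r,d}:=\gcd(r,d),\qquad v_{1,d,g}:=\gcd(d+1-g,\,2g-2),\qquad v_{r,d,g}:=\gcd\left(\frac{d+r(1-g)}{n_{r,d}},\,v_{1,d,g}\right).
$$
For a sheaf $\mt F$ on a curve or on a family of curves and an integer $n$, we write $\mt F(n):=\mt F\otimes\omega^n$, where $\omega$ is the dualizing sheaf. For a subcurve $Z\subset C$ we write $Z^c:=\overline{C\setminus Z}$, $k_Z:=|Z\cap Z^c|$ and $\omega_Z:=\deg(\omega_C|_Z)$. In the proofs, Picard groups are written additively.

\section{The moduli stack $\CVc$ and its open substacks.}\label{stacks}

\subsection{The stack $\CVc$.}
The components of a semistable curve on which $\omega$ has degree zero form disjoint chains of smooth rational curves, called the \emph{exceptional chains}.

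\begin{defin}
Let $\mt E$ be a vector bundle of rank $r$ and degree $d$ on a semistable curve $C$ of genus $g$. It is \emph{balanced} if every subcurve $Z$ satisfies
$$
\left|\deg\mt E_Z-d\frac{\omega_Z}{2g-2}\right|\leq r\frac{k_Z}{2}.
$$
It is \emph{admissible} if, for every exceptional chain $R$, with $R\cap R^c=\{p,q\}$, the bundle $\mt E_R$ is globally generated, has positive degree on each component, and satisfies $H^0(\mt E_R(-p-q))=0$. It is \emph{properly balanced} if it has both properties. We denote by $\CVc$ the stack of properly balanced pairs $(C,\mt E)$.
\end{defin}

A vector bundle on a rational chain is a sum of line bundles \cite[Proposition 3.1]{T91}, so this is the notion of \cite[\S1.1]{Fr}.

\begin{lem}\label{smooth}
The stack $\CVc$ is algebraic, smooth and irreducible. The locus of curves with at least $c$ nodes has pure codimension $c$ in it.
\end{lem}

\begin{proof}
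The stack of all vector bundles of rank $r$ and degree $d$ on semistable curves of genus $g$ has these properties. Indeed, the stack of semistable curves has them, and the stack of bundles is algebraic over it, smooth over it because $H^2$ vanishes on curves, and has irreducible fibers over the smooth curves \cite[Appendix]{Ho10}. So it suffices to see that our two conditions are open.

The balanced locus is constructible. It is stable under generization, since a subcurve specializes to a subcurve with the same $\deg\mt E_Z$, $\omega_Z$ and $k_Z$. Hence it is open.

Admissibility is equivalent to the existence of an $n$ such that $\mt E(n)$ is globally generated with $H^1=0$ and ample determinant, and $H^0(\mt E(-n))=0$; this is an open condition. It implies admissibility because $\omega$ is trivial on the exceptional chains. Conversely, let $\mt E$ be admissible, let $R$ be the union of the exceptional chains and $D:=R\cap R^c$. Since $\omega$ is ample on $R^c$, for $n\gg0$ the outer terms of
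$$0\lra\mt E_{R^c}(-D)\otimes\omega^n\lra\mt E(n)\lra\mt E_R\lra0$$
are globally generated with $H^1=0$, and so is the middle one. Moreover $\det\mt E(n)$ is ample, and $H^0(\mt E(-n))=H^0(\mt E_R(-D))=0$.
\end{proof}

\subsection{P-stability and H-stability.}\label{stability}
The \emph{slope} of a torsion free sheaf $\mt F$ on a stable curve, with rank $s_a$ on the component $C_a$, is $\chi(\mt F)/\sum_a s_a\omega_{C_a}$. Let $(C,\mt E)$ be a point of $\CVc$ and let $\rho$ be the morphism from $C$ to its stable model. The pair is \emph{P-(semi)stable} if $\rho_*\mt E$ is (semi)stable for this slope.

Suppose that the pair is P-semistable. By a \emph{weighted filtration} we mean a Jordan-H\"older filtration $0=\mt F_0\subset\dots\subset\mt F_l=\rho_*\mt E$, together with rational numbers $w_1\leq\dots\leq w_l$ which are not all equal. Take $n\gg0$ and set $V:=H^0(\mt E(n))$, $V_j:=H^0(\mt F_j(n))$ and $\mt L:=\det\mt E(n)$. We give the weight $w_j$ to the elements of $V_j\setminus V_{j-1}$, so that the average weight on $V$ is
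$$\overline w:=\frac{1}{\dim V}\sum_j w_j\dim(V_j/V_{j-1}).$$
A \emph{monomial} of degree $m$ is a product of $m$ expressions $s_1\wedge\dots\wedge s_r$ with $0\neq s_i\in V$. It defines a section of $\mt L^m$, and its weight is the sum of the weights of its $mr$ \emph{factors} $s_i$. For $m\gg0$, let $M(m,n)$ be the least total weight of a basis of $H^0(\mt L^m)$ made of monomials.

\begin{defin}[{\cite[Definition 2.2.10]{Sc}}]
A P-semistable pair is \emph{H-semistable} if every weighted filtration satisfies, for $n\gg0$ and then for $m\gg0$,
\begin{equation}\label{Hineq}
M(m,n)\leq mr\,\overline w\,\chi(\mt L^m).
\end{equation}
It is \emph{H-stable} if these inequalities are strict.
\end{defin}

\begin{rmk}
By multilinearity, $M(m,n)$ does not change if the factors are taken from a fixed basis of $V$ adapted to $V_\bullet$. So the polynomial $P_{\alpha_\bullet,\mt F_\bullet}(m,n)$ of \cite[\S1.5]{Fr}, with $\alpha_j=w_{j+1}-w_j$, is $\dim V$ times the difference of the two sides of (\ref{Hineq}). Some of the $\alpha_j$ are allowed to vanish, as in the Hilbert-Mumford criterion and in \cite[\S3.1]{Fr}.
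\end{rmk}

The four conditions define open substacks of $\CVc$. For P-(semi)stability see \cite[\S1.3]{Sc} and \cite[Proposition 2.3.1]{HL}. For H-(semi)stability see the Main Theorem of \cite{Sc}, which identifies it with (semi)stability in a GIT problem. The inclusions stated in the Introduction follow from the definitions, as a P-stable pair has no weighted filtration.

\begin{lem}\label{codim}
The complement of $\Vc^s$ in $\Vc$ has codimension at least two.
\end{lem}

\begin{proof}
On a fixed curve, the bundles form a stack of dimension $r^2(g-1)$. The bundles with a chosen subbundle of rank $0<s<r$ and degree $e$ form a stack of dimension
$$r^2(g-1)-s(r-s)(g-1)-(re-sd),$$
by Riemann-Roch (see \cite[Proposition A.3]{Ho10}). If $e/s\geq d/r$, the loss is at least $g-1\geq2$. Only finitely many such $(s,e)$ occur in a bounded family.
\end{proof}

\section{Preliminaries about line bundles and divisors.}\label{prelim}

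\subsection{Line bundles on smooth stacks.}
We will use two standard facts about an irreducible smooth algebraic stack $\mt X$. First, if $\mt U\subset\mt X$ is a non-empty open substack and $\mt D_1,\dots,\mt D_s$ are all the components of codimension one of its complement, then the \emph{excision sequence}
\begin{equation}\label{exc}
0\lra\oo(\mt X)^*\lra\oo(\mt U)^*\xrightarrow{\ \mathrm{div}\ }\bigoplus_{a=1}^s\mathbb Z\,\mt D_a\lra\Pic(\mt X)\lra\Pic(\mt U)\lra0
\end{equation}
is exact. For the surjectivity, with no quasi-compactness assumption, see \cite[Lemma 7.3]{BH}; for the rest, regard a trivialization over $\mt U$ as a rational section and take its divisor. Second, pull-back to the total space of a vector bundle on $\mt X$ is bijective on invertible functions and on Picard groups. This follows by descent from the case of smooth schemes.

Recall also that $d_\pi=\det R\pi_*$ commutes with base change and is additive in short exact sequences of sheaves flat over the base \cite{KM}.

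\subsection{Picard group of the powers of the universal curve.}
The next result is due to Arbarello-Cornalba \cite{AC} and rests on Harer's work \cite{Har}. For base fields other than $\mathbb C$, see \cite{FV0}.

\begin{teo}\label{AC}
For $g\geq3$ and $e\geq0$, the Hodge class $\lambda=d_\pi(\omega)$, the cotangent classes $\psi_1,\dots,\psi_e$ and the boundary divisors form a basis of $\Pic(\overline{\mt M}_{g,e})$.
\end{teo}

Let $\mt C^e$ be the $e$-th fiber power of the universal curve $\mt C\to\Mg$. Denote by $K_i$ the pull-back of $\omega$ from the $i$-th factor, and by $\Delta_{ij}$, for $i<j$, the diagonals.

\begin{cor}\label{power}
We have $\oo(\mt C^e)^*=k^*$, and the classes $\lambda$, $K_i$, $\Delta_{ij}$ form a basis of $\Pic(\mt C^e)$.
\end{cor}

\begin{proof}
Excision for $\mt M_{g,e}\subset\overline{\mt M}_{g,e}$ shows that $\oo(\mt M_{g,e})^*=k^*$ and that $\lambda,\psi_1,\dots,\psi_e$ form a basis of $\Pic(\mt M_{g,e})$. Now apply excision to $\mt M_{g,e}=\mt C^e\setminus\bigcup\Delta_{ij}$, where $K_i$ restricts to $\psi_i$.
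\end{proof}

\subsection{Picard group of the universal Jacobian.}
Let $\Jc$ be the stack of line bundles of degree $d$ on smooth curves of genus $g$, with universal line bundle $\mt L$. Its Picard group was determined in \cite{MV}. Here is a direct proof.

\begin{prop}\label{jac}
We have $\oo(\Jc)^*=k^*$, and $\lambda$, $d_\pi(\mt L)$, $d_\pi(\omega\otimes\mt L)$ form a basis of $\Pic(\Jc)$.
\end{prop}

\begin{proof}
Choose $n$ such that $e:=d+n(2g-2)\geq2g-1$. Then $\pi_*\mt L(n)$ is a vector bundle of rank at least $g$ on $\Jc$. The complement $\mt S$ of its zero section therefore has the same invertible functions and the same Picard group as $\Jc$. A line bundle with a non-zero section is an effective divisor, so $\mt S$ is the relative $e$-th symmetric product of $\mt C\to\Mg$. Let $q:\mt C^e\to\mt S$ be the quotient map by the symmetric group $S_e$. It is finite and $(q_*\oo)^{S_e}=\oo$. In particular $\oo(\mt S)^*=k^*$.

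We claim that $q^*$ is injective on Picard groups. Let $\sigma$ be a nowhere vanishing section of $q^*\mt N$, for a line bundle $\mt N$. As $\oo(\mt C^e)^*=k^*$, the group $S_e$ acts on $\sigma$ through a character. It fixes a point $(x,\dots,x)$ and acts trivially on the fiber of $q^*\mt N$ there, so the character is trivial. Hence $\sigma$ descends and trivializes $\mt N$.

Thus $\Pic(\Jc)$ embeds in $\Pic(\mt C^e)^{S_e}$, which by Corollary \ref{power} has the basis
$$\lambda,\qquad K:=\sum_iK_i,\qquad\Delta:=\sum_{i<j}\Delta_{ij}.$$
Over $\mt C^e$ we have $\mt L=\omega^{-n}(x_1+\dots+x_e)$, where the $x_j$ are the tautological sections. The restriction of $\omega^a(x_1+\dots+x_j)$ to $x_j$ has class $(a-1)K_j+\sum_{i<j}\Delta_{ij}$. Adding the sections one at a time gives
$$
d_\pi\big(\omega^a(x_1+\dots+x_e)\big)=d_\pi(\omega^a)+(a-1)K+\Delta,
$$
with $d_\pi(\omega^a)\in\Pic(\Mg)=\mathbb Z\lambda$. Modulo $\lambda$, the classes $d_\pi(\mt L)$ and $d_\pi(\omega\otimes\mt L)$ are therefore sent to $\Delta-(n+1)K$ and $\Delta-nK$. So our three classes are sent to a basis of $\Pic(\mt C^e)^{S_e}$, and the embedding is an isomorphism.
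\end{proof}

\subsection{Components of the boundary.}\label{boundiv}
By Lemma \ref{smooth}, the boundary $\CVc\setminus\Vc$ is a divisor, and the curve at each of its generic points has exactly one node. Such a curve is stable, so admissibility is automatic. There are two possibilities.
\begin{enumerate}[(a)]
\item $C$ is irreducible. Then every bundle is balanced.
\item $C$ consists of smooth curves $C_1,C_2$, of genera $g_1,g_2\geq1$, meeting at a point $p$. Set
$$d_a:=\deg\mt E_{C_a},\qquad\theta_a:=\frac{2g_a-1}{2g-2}\qquad(a=1,2),$$
so that $\theta_1+\theta_2=1$. Then $\mt E$ is balanced if and only if $|d_1-\theta_1d|\leq r/2$.
\end{enumerate}
The pairs in (a) form an irreducible locus, and so do the pairs in (b) with given $\{(g_1,d_1),(g_2,d_2)\}$. Indeed, such a pair is obtained by choosing in turn the pointed normalization, a bundle of given degrees on it, and an isomorphism between two fibers, and each choice gives a smooth morphism with irreducible fibers.

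The closures of these finitely many loci are thus the irreducible components of the boundary. They are the \emph{boundary divisors}, denoted by $\widetilde\delta_0$ and $\widetilde\delta_i^j$ in \cite[\S2.6]{Fr}. A boundary divisor is \emph{extremal} if it is of type (b) and $|d_1-\theta_1d|=r/2$. We use the same words for their images in $\CVr$ and for the associated line bundles.

\section{The Picard groups of $\CVc$ and of its rigidification.}\label{main}

\subsection{Stability along the boundary divisors.}
Here we decide which boundary divisors meet each of the open substacks of \S\ref{stability}. Recall that a smooth curve carries semistable bundles of every rank and degree if its genus is positive, and stable ones if its genus is at least two \cite{At,Tu,Se}. For reducible curves, the next lemma is a case of a criterion of Teixidor i Bigas \cite{T95}.

\begin{lem}\label{nonextr}
Every non-extremal boundary divisor contains a P-stable pair.
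\end{lem}

\begin{proof}
Let $C$ have one node $p$, let $f:\widetilde C\to C$ be the normalization, and let $f^{-1}(p)=\{p_1,p_2\}$. Given $0\neq\mt F\subsetneq\mt E$, let $\widetilde{\mt F}\subset f^*\mt E$ be the subbundle which agrees generically with $\mt F$, and let $s_a$ be its rank at $p_a$. If $\widetilde{\mt F}=f^*\mt E$, then $\mt F$ has smaller slope than $\mt E$, so we exclude this case. The difference of the values at $p_1$ and $p_2$ is a map $f_*\widetilde{\mt F}\to\mt E|_p$ which kills $\mt F$ and has rank at least $\max(s_1,s_2)$. Hence
$$\chi(\mt F)\leq\chi(\widetilde{\mt F})-\max(s_1,s_2).$$

In case (a), choose $\mt E$ with $f^*\mt E$ stable. As $s_1=s_2$ and $\chi(f^*\mt E)=\chi(\mt E)+r$, we get $\chi(\mt F)<s_1\chi(\mt E)/r$.

In case (b), choose both $\mt E_{C_a}$ semistable and one of them stable, which is possible since $g\geq3$. Riemann-Roch gives $\chi(\mt E_{C_a})=\theta_a\chi(\mt E)+rt_a$, where $t_a:=\frac12+\frac{d_a-\theta_ad}{r}$. We have $t_1+t_2=1$, and $t_1,t_2>0$ because the divisor is not extremal. So
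$$
\chi(\mt F)-\frac{s_1\theta_1+s_2\theta_2}{r}\chi(\mt E)\leq t_1s_1+t_2s_2-\max(s_1,s_2)\leq0.
$$
The first inequality is strict if $s_1=s_2$, and the second is strict otherwise.
\end{proof}

\begin{prop}\label{extr}
Let $(C,\mt E)$ be of type (b) with $|d_1-\theta_1d|=r/2$, and suppose that $\mt E_{C_1}$ and $\mt E_{C_2}$ are semistable. Then $(C,\mt E)$ is H-semistable and is not H-stable.
\end{prop}

\begin{proof}
Number the components so that $d_1=\theta_1d-r/2$. Let $\mt I=\oo_{C_2}(-p)$ be the ideal of $C_1$, and set
$$\mt G_1:=\mt E/\mt I\mt E=\mt E_{C_1},\qquad\mt G_2:=\mt I\mt E=\mt E_{C_2}(-p).$$
For both values of $a$, the bundle $\mt G_a$ on $C_a$ is semistable, with
\begin{equation}\label{sym}
\deg\mt G_a=\theta_ad-r/2,\qquad\chi(\mt G_a)=\theta_a\chi(\mt E).
\end{equation}
So $\mt E$ is an extension of two semistable sheaves of the same slope, and it is P-semistable.

\smallskip
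\emph{Step 1: the average weight.} Fix a weighted filtration $(\mt F_\bullet,w_\bullet)$. Let $\mt F_j^1$ be the image of $\mt F_j$ in $\mt G_1$ and let $\mt F_j^2:=\mt F_j\cap\mt G_2$. Since $\mt F_j$ has the slope of $\mt E$, each non-zero $\mt F_j^a$ has the slope of $\mt G_a$ and is therefore a subbundle. Thus $\mt G_{a,j}:=\mt F_j^a/\mt F_{j-1}^a$ is a vector bundle on $C_a$, say of rank $r_{a,j}\geq0$, and $\chi(\mt G_{a,j})=r_{a,j}\theta_a\chi(\mt E)/r$.

All of this is preserved if we twist by $\omega^n$ and change $d$ accordingly. We do so with $n\gg0$ and drop $n$ from the notation. Then each non-zero $\mt G_{a,j}$ is globally generated, has $H^1=0$, and embeds $C_a$ in a Grassmannian. It follows that the $\mt F_j^a$ are globally generated with $H^1=0$, and that every section of $\mt F_j^a$ or of $\mt G_{a,j}$ comes from an element of $V_j$ (lying in $H^0(\mt G_2)$, if $a=2$). As $\dim V_j/V_{j-1}=\chi(\mt G_{1,j})+\chi(\mt G_{2,j})$, we obtain
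\begin{equation}\label{average}
r\overline w=\theta_1A_1+\theta_2A_2,\qquad\text{where }A_a:=\sum_jr_{a,j}w_j.
\end{equation}

\smallskip
\emph{Step 2: a basis of small weight.} Take $m\gg0$, set $N:=mr$ and $\mt L=\det\mt E$, and filter $\mt L^m$ by the subsheaves $\mt I^\nu\mt L^m$ with $0\leq\nu\leq N$. The graded pieces are
$$
\mt L^m/\mt I\mt L^m=(\det\mt G_1)^m,\qquad\mt I^\nu\mt L^m/\mt I^{\nu+1}\mt L^m\cong k(p)\quad(0<\nu<N),\qquad\mt I^N\mt L^m=(\det\mt G_2)^m.
$$
By (\ref{sym}) and Riemann-Roch, the numbers $h_a:=h^0(C_a,(\det\mt G_a)^m)$ satisfy
\begin{equation}\label{share}
h_a+\frac{N-1}{2}=m\theta_ad-\frac{2g_a-1}{2}=\theta_a\,\chi(\mt L^m).
\end{equation}
We shall choose monomials giving a basis for the sections of each graded piece. Together they will form a basis of $H^0(\mt L^m)$.

Consider first the two outer pieces. Fix $a$, choose $r_{a,j}$ sections of $\mt G_{a,j}$ for every $j$, lift them as in Step 1 and take the wedge product of the $r$ lifts. This gives monomials of degree one and weight $A_a$. They span a very ample linear system in $\det\mt G_a=\bigotimes_j\det\mt G_{a,j}$, namely the product of the Pl\"ucker systems. Since $m\gg0$, their $m$-fold products span $H^0((\det\mt G_a)^m)$. Select a basis among these; its total weight is $mA_ah_a$.

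Consider now the pieces supported at $p$. Multiplication by a local generator $y$ of $\mt I$ identifies the fibers $\mt G_1|_p$ and $\mt G_2|_p$. So $\mt F^1_\bullet$ and $\mt F^2_\bullet$ induce two flags in one vector space, and there is a basis $\epsilon_1,\dots,\epsilon_r$ adapted to both. By Step 1, we can find $u_i\in V$ with value $\epsilon_i$ at $p$, and $v_i\in H^0(\mt G_2)$ with value $y\epsilon_i$ at $p$, such that the weights of the $u_i$ add up to $A_1$ and those of the $v_i$ add up to $A_2$. In the monomial $(u_1\wedge\dots\wedge u_r)^m$, replace any $\nu$ of the $N$ factors $u_i$ by the corresponding $v_i$. The result has leading term $y^\nu(\epsilon_1\wedge\dots\wedge\epsilon_r)^m$, so it generates $\mt I^\nu\mt L^m/\mt I^{\nu+1}\mt L^m$. The average of its weight over the $\binom N\nu$ choices is
$$
m\left(\Big(1-\frac\nu N\Big)A_1+\frac\nu NA_2\right).
$$
For each $0<\nu<N$, make a choice whose weight is at most the average. These $N-1$ monomials have total weight at most $m(A_1+A_2)(N-1)/2$.

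Adding up, and using (\ref{share}) and (\ref{average}), we find
$$
M(m,n)\leq m\sum_{a=1,2}A_a\Big(h_a+\frac{N-1}2\Big)=mr\,\overline w\,\chi(\mt L^m).
$$
So the pair is H-semistable.

\smallskip
\emph{Step 3: a case of equality.} Refine $0\subset\mt G_2\subset\mt E$ to a Jordan-H\"older filtration. Give the weight $0$ to the steps contained in $\mt G_2$ and the weight $1$ to the others, so that $\overline w=\theta_1$. A monomial of weight $w$ has $N-w$ factors in $H^0(\mt I\mt E)$, hence lies in $H^0(\mt I^{N-w}\mt L^m)$. For $1\leq\nu\leq N$, the subspace $H^0(\mt I^\nu\mt L^m)$ has codimension $h_1+\nu-1$, by Step 2. So any monomial basis has at least $h_1+\nu-1$ elements of weight greater than $N-\nu$. Summing over $\nu$ gives
$$
M(m,n)\geq\sum_{\nu=1}^N(h_1+\nu-1)=N\Big(h_1+\frac{N-1}2\Big)=mr\,\overline w\,\chi(\mt L^m).
$$
So the pair is not H-stable.
\end{proof}

\begin{cor}\label{meet}
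Every boundary divisor meets $\CVc^{Hss}$ and $\CVc^{Pss}$. The boundary divisors which meet $\CVc^{Hs}$, or $\CVc^{Ps}$, are exactly the non-extremal ones.
\end{cor}

\begin{proof}
By Lemma \ref{nonextr}, a non-extremal divisor meets all four open substacks. In an extremal divisor, the pairs of Proposition \ref{extr} form a dense open subset. So this divisor meets $\CVc^{Hss}\subset\CVc^{Pss}$, and it misses the open substack $\CVc^{Hs}\supset\CVc^{Ps}$.
\end{proof}

\subsection{Picard groups of $\Vc$ and $\CVc$.}

\begin{prop}\label{vec}
On $\Vc$ and on $\Vc^s$, every invertible function is constant, and $\Lambda(1,0,0)$, $\Lambda(1,1,0)$, $\Lambda(0,1,0)$, $\Lambda(0,0,1)$ form a basis of the Picard group.
\end{prop}

\begin{proof}
By Lemma \ref{codim}, the two stacks have the same invertible functions and the same Picard group. The morphism $\det:\Vc\to\Jc$ has the section $\mt L\mapsto\mt L\oplus\oo^{r-1}$, so $\det^*$ is injective on Picard groups. It sends the basis of Proposition \ref{jac} to $\Lambda(1,0,0)$, $\Lambda(0,1,0)$, $\Lambda(1,1,0)$. For the second assertion, we must therefore show that $\Lambda(0,0,1)$ freely generates
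$$G:=\Pic(\Vc)/{\det}^*\Pic(\Jc).$$

Choose $n$ with $d/r+n(2g-2)>2g-1$. Then $\mt E(n)$ is globally generated with $H^1=0$ for every stable $\mt E$. Set $\mt T:=(\omega^{-n})^{\oplus(r-1)}$, and consider two stacks of triples $(C,\mt E,s:\mt T\to\mt E)$ with $(C,\mt E)\in\Vc$.
\begin{itemize}
\item[-] In $\mt W$, the bundle $\mt E$ is stable and $s$ is arbitrary. This is the total space of the vector bundle $\pi_*\mt Hom(\mt T,\mt E)$ on $\Vc^s$.
\item[-] In $\mt X$, the bundle $\mt E$ is arbitrary and $s$ is injective at every point of $C$. Such a triple is an extension of the line bundle $\mt Q:=\mt L\otimes\omega^{n(r-1)}$ by $\mt T$, where $\mt L=\det\mt E$. Since $\mt Hom(\mt Q,\mt T)$ is a sum of line bundles of negative degree, $\mt X$ is the total space of the vector bundle $R^1\pi_*\mt Hom(\mt Q,\mt T)$ on $\Jc$.
\end{itemize}
The triples satisfying both conditions form a common open substack $\mt W^\circ$.

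We claim that $\mt W\setminus\mt W^\circ$ is irreducible and different from $\mt W$. By global generation, the evaluation
$$\mt W\times_{\Mg}\mt C\lra\mt Hom(\mt T,\mt E),\qquad(s,x)\longmapsto s(x),$$
is a surjection of vector bundles on the universal curve over $\Vc^s$. The $r\times(r-1)$ matrices of non-maximal rank form an irreducible variety of codimension two. So the locus of the $(s,x)$ such that $s(x)$ is not injective is closed, irreducible and of codimension two. Its image under the projection to $\mt W$, which is proper of relative dimension one, is $\mt W\setminus\mt W^\circ$. This proves the claim.

By excision, the map $\Pic(\Vc)=\Pic(\mt W)\to\Pic(\mt W^\circ)$ has cyclic kernel. Its composition with $\det^*$ is the restriction $\Pic(\Jc)=\Pic(\mt X)\to\Pic(\mt W^\circ)$, which is surjective. Hence $G$ is cyclic.

Now fix a smooth curve $C$, a point $x\in C$, a bundle $F$ of rank $r$ and degree $d+1$, and a line $\mathbb P^1$ in the space of one-dimensional quotients of $F|_x$. The kernel in
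$$0\lra\mt E\lra F\boxtimes\oo_{\mathbb P^1}\lra\oo_{\{x\}\times\mathbb P^1}(1)\lra0$$
defines a morphism $\mathbb P^1\to\Vc$; here the twist on the right is the usual one on $\mathbb P^1$. The determinant $\det\mt E=(\det F)(-x)\boxtimes\oo_{\mathbb P^1}$ is constant, while $d_\pi(\mt E)\cong\oo_{\mathbb P^1}(-1)$. So the degree on this line is a homomorphism $G\to\mathbb Z$ taking $\Lambda(0,0,1)$ to $-1$. As $G$ is cyclic, it is an isomorphism.

Finally, $\mt X\to\Vc$ is dominant because $\mt W^\circ$ is non-empty, and $\oo(\mt X)^*=\oo(\Jc)^*=k^*$. Therefore $\oo(\Vc)^*=k^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pic}]
Let $\mt U$ be any open substack of $\CVc$ containing $\Vc^s$. By Lemma \ref{codim}, the components of codimension one of $\mt U\setminus\Vc^s$ are cut out by the boundary divisors $\mt D$ which meet $\mt U$. Since $\oo(\Vc^s)^*=k^*$, excision gives an exact sequence
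$$
0\lra\bigoplus_{\mt D\cap\,\mt U\neq\emptyset}\mathbb Z\,\mt D\lra\Pic(\mt U)\lra\Pic(\Vc^s)\lra0.
$$
By Proposition \ref{vec}, the four tautological line bundles and these $\oo(\mt D)$ form a basis of $\Pic(\mt U)$. No $\mt D$ occurs in case (i). In cases (ii) and (iii), the divisors which occur are given by Corollary \ref{meet}.
\end{proof}

\subsection{Picard groups of the rigidifications.}
Let $\mt U$ be as in the last proof. The scalar automorphisms of $\mt E$ act on the fibers of a line bundle on $\mt U$ through a character $t\mapsto t^w$, and $w$ is called its \emph{weight}. The rigidification $\mt U\to\mt U\!\fatslash\mathbb G_m$ is a $\mathbb G_m$-gerbe \cite[Section 5]{ACV}, so it is locally of the form $B\mathbb G_m\times S\to S$. Hence pull-back identifies $\Pic(\mt U\!\fatslash\mathbb G_m)$ with the subgroup of classes of weight zero in $\Pic(\mt U)$. Since the rigidification is smooth with irreducible fibers, this identification matches the boundary line bundles of the two stacks.

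\begin{proof}[Proof of Theorem \ref{picred}]
Set $a:=d+1-g$, $b:=d+g-1$ and $c:=d+r(1-g)$, and note that $\gcd(a,b)=v_{1,d,g}$. If the scalars act with weight $w$ on a sheaf $\mt F$, they act with weight $w\chi(\mt F)$ on $d_\pi(\mt F)$. So $\Lambda(1,0,0)$ has weight zero, as do the boundary line bundles, while
$$x\Lambda(0,1,0)+y\Lambda(1,1,0)+z\Lambda(0,0,1)$$
has weight $r(ax+by)+cz$. By Theorem \ref{pic}, it remains to see that $\Xi$ and $\Theta$ form a basis of the lattice of integer solutions of $r(ax+by)+cz=0$.

The solutions with $z=0$ are the multiples of $\Xi$. An integer $z$ occurs in a solution if and only if $rv_{1,d,g}$ divides $cz$. Since $r/n_{r,d}$ and $c/n_{r,d}$ are coprime, we have $\gcd(rv_{1,d,g},c)=n_{r,d}\,v_{r,d,g}$. So the values of $z$ which occur are the multiples of $\frac{r\,v_{1,d,g}}{n_{r,d}\,v_{r,d,g}}$. By the choice of $\alpha$ and $\beta$, the class $\Theta$ is a solution with exactly this value of $z$.
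\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} D.~Abramovich, A.~Corti, and A.~Vistoli. Twisted bundles and admissible covers. {\em Comm. Algebra}, 31(8):3547--3618, 2003.

\bibitem{AC} E.~Arbarello and M.~Cornalba. The Picard groups of the moduli spaces of curves. {\em Topology}, 26(2):153--171, 1987.

\bibitem{At} M.~F. Atiyah. Vector bundles over an elliptic curve. {\em Proc. London Math. Soc. (3)}, 7:414--452, 1957.

\bibitem{BH} I.~Biswas and N.~Hoffmann. Poincar\'e families of $G$-bundles on a curve. {\em Math. Ann.}, 352(1):133--154, 2012.

\bibitem{DN} J.-M. Drezet and M.~S. Narasimhan. Groupe de Picard des vari\'et\'es de modules de fibr\'es semi-stables sur les courbes alg\'ebriques. {\em Invent. Math.}, 97(1):53--94, 1989.

\bibitem{Fr} R.~Fringuelli. The Picard group of the universal moduli space of vector bundles on stable curves. {\em Adv. Math.}, 336, 2018. arXiv:1601.04866.

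\bibitem{FP} R.~Fringuelli and R.~Pirisi. The Brauer group of the universal moduli space of vector bundles over smooth curves. arXiv:1805.05369.

\bibitem{FV0} R.~Fringuelli and F.~Viviani. On the Picard group scheme of the moduli stack of stable pointed curves. arXiv:2005.06920.

\bibitem{FV1} R.~Fringuelli and F.~Viviani. The Picard group of the universal moduli stack of principal bundles on pointed smooth curves. arXiv:2002.07494.

\bibitem{FV2} R.~Fringuelli and F.~Viviani. The Picard group of the universal moduli stack of principal bundles on pointed smooth curves II. arXiv:2009.06274.

\bibitem{Gie} D.~Gieseker. {\em Lectures on moduli of curves}. Tata Institute of Fundamental Research Lectures on Mathematics and Physics, 69. Springer-Verlag, 1982.

\bibitem{Har} J.~Harer. The second homology group of the mapping class group of an orientable surface. {\em Invent. Math.}, 72(2):221--239, 1983.

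\bibitem{Ho10} N.~Hoffmann. Moduli stacks of vector bundles on curves and the King-Schofield rationality proof. In {\em Cohomological and geometric approaches to rationality problems}, Progr. Math. 282, pages 133--148. Birkh\"auser, 2010.

\bibitem{H} N.~Hoffmann. The Picard group of a coarse moduli space of vector bundles in positive characteristic. {\em Cent. Eur. J. Math.}, 10(4):1306--1313, 2012.

\bibitem{HL} D.~Huybrechts and M.~Lehn. {\em The geometry of moduli spaces of sheaves}. Cambridge University Press, second edition, 2010.

\bibitem{KM} F.~F. Knudsen and D.~Mumford. The projectivity of the moduli space of stable curves. I. {\em Math. Scand.}, 39(1):19--55, 1976.

\bibitem{Kou} A.~Kouvidakis. The Picard group of the universal Picard varieties over the moduli space of curves. {\em J. Differential Geom.}, 34(3):839--850, 1991.

\bibitem{MV} M.~Melo and F.~Viviani. The Picard group of the compactified universal Jacobian. {\em Doc. Math.}, 19:457--507, 2014.

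\bibitem{P96} R.~Pandharipande. A compactification over $\overline M_g$ of the universal moduli space of slope-semistable vector bundles. {\em J. Amer. Math. Soc.}, 9(2):425--471, 1996.

\bibitem{Sc} A.~Schmitt. The Hilbert compactification of the universal moduli space of semistable vector bundles over smooth curves. {\em J. Differential Geom.}, 66(2):169--209, 2004.

\bibitem{Se} C.~S. Seshadri. {\em Fibr\'es vectoriels sur les courbes alg\'ebriques}. Ast\'erisque 96. Soci\'et\'e Math\'ematique de France, 1982.

\bibitem{T91} M.~Teixidor~i Bigas. Brill-Noether theory for stable vector bundles. {\em Duke Math. J.}, 62(2):385--400, 1991.

\bibitem{T95} M.~Teixidor~i Bigas. Moduli spaces of vector bundles on reducible curves. {\em Amer. J. Math.}, 117(1):125--139, 1995.

\bibitem{Tu} L.~W. Tu. Semistable bundles over an elliptic curve. {\em Adv. Math.}, 98(1):1--26, 1993.

\end{thebibliography}
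\end{document}
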